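\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath,mathrsfs}
\usepackage{paralist}
\usepackage[colorlinks]{hyperref}
\usepackage[text={160mm,240mm},centering]{geometry}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\oc{\mathscr{O}}
\def\ic{\mathcal{I}}
\def\vc{\mathcal{V}}
\def\yc{\mathcal{Y}}
\def\lc{\mathcal{L}}
\def\nc{\mathcal{N}}
\def\ak{\mathfrak{a}}
\def\mk{\mathfrak{m}}
\def\cb{\mathbb{C}}
\def\pb{\mathbb{P}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}

\title{Fujita's Very Ampleness Bound Fails for Hypersurface Singularities}
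\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct normal projective $n$-folds $X$, whose only singularities are double points, and ample line bundles $L$ such that $K_X+mL$ is not very ample for an integer $m>2^{2^{n-3}}$. These varieties are smooth outside one rational curve and log canonical outside one point. Using Klein's icosahedral forms, we show that Fujita's bound $n+2$ already fails for a threefold with hypersurface singularities which is canonical outside one point. It also fails for local complete intersections which are everywhere log canonical ($n\geq 3$), canonical ($n\geq 5$) or terminal ($n\geq 8$). Fujita's conjecture for smooth varieties is not decided here.
\end{abstract}

\maketitle
\tableofcontents

\section{\sc Introduction}

This paper concerns the second half of the following conjecture \cite{Fuj87,Fuj94}. We work over $\cb$.

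\begin{conjecture}[Fujita]\label{Fujita}
Let $L$ be an ample line bundle on a smooth projective variety $X$ of dimension $n$. Then $K_X+mL$ is globally generated for $m\geq n+1$ and very ample for $m\geq n+2$.
\end{conjecture}

The $L^2$ extension theorem gives statements of this kind with a bound depending on a Seshadri constant, and Deng \cite{Den21} obtained such bounds for direct images of pluricanonical bundles. At special points, however, Seshadri constants can be arbitrarily small, by Miranda's examples \cite[Example 5.2.1]{Laz04}. The substance of Conjecture \ref{Fujita} is that this does no harm.

For global generation this has now been confirmed. Han \cite{Han26} gave a bound linear in $n$, and the sharp bound is proved in the preprint \cite{OAI26}. Very ampleness is less well understood. It holds on surfaces by Reider's theorem \cite{Rei88}. In higher dimensions Siu and Demailly \cite{Siu96,Dem96} gave bounds for $2K_X+mL$, but we know of no bound for $K_X+mL$ which depends only on $n$.

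The usual arguments for global generation tolerate log canonical singularities, and also isolated worse ones. Moreover, an induction on dimension leads to singular hypersurfaces and complete intersections even if it starts from a manifold. It is therefore natural to test the very ampleness bound on these varieties. Among singular varieties, the bound holds for Gorenstein toric varieties \cite{Pay06}, and there are effective bounds for stable log surfaces \cite{LR14,LR26}.

We show that it fails badly for double points. Let $a_1=2$ and $a_{l+1}=a_1\cdots a_l+1$ be Sylvester's sequence $2,3,7,43,\ldots$.

\begin{thmx}\label{double}
Let $r\geq 1$, $k=a_1\cdots a_r$, $c\in\{0,1,2\}$ and $1\leq m\leq k+2-c$. There exist a normal projective variety $X$ of dimension $n=r+2+c$, an ample line bundle $L$ on $X$, a rational curve $W\subset X$ and a point $o\in W$ such that:
\begin{enumerate}[(a)]
\item $X\setminus W$ is smooth, and at each point of $W$ the variety $X$ is a hypersurface of multiplicity at most two;
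\item $X\setminus\{o\}$ is log canonical if $c=0$, canonical if $c=1$, and terminal if $c=2$;
\item $|K_X+mL|$ does not separate tangent vectors at $o$.
\end{enumerate}
\end{thmx}

For $c=0$ and $n=4,5,6$ one may take $m=8,44,1808$. In general $k\geq 2^{2^{r-1}}$, so a very ampleness bound for this class of varieties must grow at least doubly exponentially with $n$. When $c=0$ and $m\geq 2$, the system $|K_X+mL|$ can be taken base point free (Remark \ref{free}).

Theorem \ref{double} reaches $m=n+2$ only for $n\geq 4$. Threefolds require another construction.

\begin{thmx}\label{ico}
Let $1\leq m\leq 7$. There exist a normal projective threefold $X$ with hypersurface singularities and an ample line bundle $L$ such that $K_X+mL$ is not very ample. The singular locus of $X$ is a rational curve. At all its points but one, $X$ is formally the product of a line and the Du Val singularity $E_8$.
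\end{thmx}

The exceptional point can be avoided if one allows more equations.

\begin{thmx}\label{lci}
Let $n\geq 3$, $c\in\{0,1,2\}$ and $1\leq m\leq 2n-3c$. There exist a normal projective $n$-fold $X$ which is a local complete intersection, smooth outside a rational curve, and an ample line bundle $L$ such that $K_X+mL$ is not very ample. Moreover, $X$ is log canonical if $c=0$, canonical if $c=1$, and terminal if $c=2$.
\end{thmx}

Thus the bound $n+2$ fails for log canonical, canonical and terminal local complete intersections as soon as $n\geq 3$, $n\geq 5$ and $n\geq 8$ respectively. For $n\geq 5$ all our varieties are locally factorial, by Grothendieck's theorem \cite[XI, 3.14]{SGA2}.

These results fall short of a counterexample to Conjecture \ref{Fujita} itself. Our varieties are singular along a curve, and the construction needs this (Remark \ref{smooth}).

\medskip

Here is the method. As in Miranda's examples, $W$ is a curve of $L$-degree one with many branches through $o$. We choose the branches so that a Zariski tangent vector at $o$ is a sum of residues on them. The residue theorem then prevents this vector from being separated, as long as $K_X\cdot W$ is small. We build a neighborhood of $W$ by gluing, as Laufer did for exceptional rational curves \cite{Lau81}, and twist it until $W$ can be contracted. The singularities along $W$ are chosen so that the twist changes $K_X\cdot W$ little or not at all. The theorems of Artin and Elkik then make everything projective.

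The use of duality on curves to detect a failure of embedding is classical; see \cite{CFHR99}. Liu and Rollenske \cite{LR14} tested very ampleness on stable surfaces using curves which look locally like unions of coordinate axes, and this is the nearest precedent for Theorem \ref{lci}. Sylvester's sequence is a standard source of extremal log canonical thresholds \cite[\S 8]{Kol97}.

\section{\sc Technical Preliminaries}

\subsection{Log Canonical Thresholds}\label{lct}
We use the following facts on germs of holomorphic functions at a point of a manifold of dimension $D$, with maximal ideal $\mk$.
\begin{enumerate}[(T1)]
\item The log canonical threshold is lower semicontinuous in holomorphic families \cite{DK01}.
\item If $f$ and $g$ vanish at the point and involve disjoint sets of variables, then $\lct(f+g)=\min\{1,\lct f+\lct g\}$ \cite[8.21]{Kol97}.
\item There is an integer $N_0=N_0(D)\geq 3$ such that $\lct f=1$ and $h\in\mk^{N_0}$ imply $\lct(f+h)=1$.
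\item If $\vc$ is a normal complete intersection of codimension $d$ in a manifold $\yc$ and $W\subsetneq\vc$ is closed, then $\mld(W;\vc)=\mld(W;\yc,d\cdot\vc)$ \cite{EM04}.
\end{enumerate}
For (T3), note that $\lct(f+h)\geq \lct f-\lct h\geq 1-D/N_0$ by \cite[Theorem 2.9]{DK01}. Thresholds in dimension $D$ do not accumulate to $1$ from below, by \cite{dFEM10}.

We also recall that being normal, a complete intersection, log canonical, canonical or terminal can be read on completed local rings.

\subsection{A Residue Obstruction}
Let $W_0\subset(\cb^D,0)$ be a reduced curve germ with $\mu$ smooth branches, each with a chosen parameter $t$. Write $u_i(t)$ for the restriction of a function $u$ to the $i$-th branch.

\begin{dfn}
We say that $W_0$ has \emph{level} $j\geq1$ if there are non-zero constants $c_1,\ldots,c_\mu$ such that
\[
\lambda(u):=\sum_{i=1}^{\mu}c_i\operatorname{Res}_{t=0}\frac{u_i(t)\,dt}{t^{j+1}}
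\]
is a non-zero tangent vector of $W_0$. This means that $\lambda\neq0$ and that $\lambda$ kills the constants and $\mk^2$.
\end{dfn}

The union of the coordinate axes in $\cb^\mu$ has level $1$. Our other examples come from the next lemma.

\begin{lem}\label{level}
Let $q_1,\ldots,q_{j+2}\in\cb^2$ be pairwise linearly independent, and let $z_1,\ldots,z_{j+2}\in\cb$. Assume that no binary form $P$ of degree $j$ satisfies $P(q_i)=z_i$ for all $i$. Then the germ with branches $t\mapsto(tq_i,t^jz_i,0,\ldots,0)$ has level $j$.
\end{lem}

\begin{proof}
Forms of degree $j$ take arbitrary values at any $j+1$ of the $q_i$. Their values at all $j+2$ points therefore fill a hyperplane $\sum c_iP(q_i)=0$ with every $c_i\neq0$. By assumption $\sum c_iz_i\neq0$. Call the first three coordinates $x,y,z$. Then $\lambda(z)\neq 0$, and $\lambda$ kills every other monomial.
\end{proof}

Fix an affine coordinate $\tau$ on $\pb^1$ and distinct points $p_1,\ldots,p_\mu\in\cb$. Identify a neighborhood of $p_i$ with the $i$-th branch by $t=\tau-p_i$. This gives an irreducible projective curve $W$, with normalization $\nu:\pb^1\to W$. It is smooth outside one point $o$, where its germ is $W_0$.

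\begin{lem}\label{residue}
Suppose that $W_0$ has level $j$. Let $K$ be a line bundle on $W$, and suppose that
\[
1\leq m\leq \mu(j+1)-2-\deg K.
\]
Then there is a line bundle $\Lambda$ of degree one on $W$ such that $K\otimes\Lambda^m$ does not separate tangent vectors at $o$.
\end{lem}

\begin{proof}
Let $\eta$ be the germ of meromorphic form equal to $c_it^{-j-1}dt$ on the $i$-th branch. Let $\nc$ be the invertible sheaf of forms which is generated by $\eta$ near $o$ and equals $\Omega^1_W$ elsewhere. Its degree is $\mu(j+1)-2$. If a global section of $\nc$ equals $u\eta$ near $o$, the residue theorem on $\pb^1$ gives $\lambda(u)=0$. Hence $\nc$ does not separate the tangent vector $\lambda$. The same holds for its subsheaf $\nc(-\delta q)$, where $q\neq o$ and $\delta=\deg\nc-\deg K-m\geq0$.

The bundle $\nc(-\delta q)\otimes K^{-1}$ has degree $m$. Since $\operatorname{Pic}^0(W)$ is divisible, it has an $m$-th root $\Lambda$.
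\end{proof}

\subsection{Gluing and Contraction}\label{gluing}
All our neighborhoods of $W$ are obtained as follows. The \emph{inner chart} is a germ containing $W_0$. The \emph{outer chart} is the product of $\pb^1$, minus small discs around the $p_i$, with a fixed transversal germ.

Along each punctured branch of $W_0$ we shall give functions which, together with $t$, identify the inner chart with such a product. We glue the two charts by these functions over an annulus in each branch. After shrinking the charts around the curve, the result is a Hausdorff complex space containing $W$. The outer coordinates extend, by the same formulas, to a neighborhood of $W\setminus\{o\}$.

Recall that $W$ is \emph{exceptional} in a complex space if a proper modification, defined near $W$, contracts $W$ to a point and is an isomorphism elsewhere.

\begin{lem}\label{contract}
Let $W$ lie in a normal complex space $\vc$ of dimension at least three. Let $\ic$ be a coherent ideal with zero set $W$. If the vector bundle $\nu^*\ic/{\rm torsion}$ is ample, then $W$ is exceptional.
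\end{lem}

\begin{proof}
The space $\pb(\ic/\ic^2)$ has one component dominating $W$. It is a finite image of $\pb(\nu^*\ic/{\rm torsion})$. The other components are projective spaces. So $\oc(1)$ is ample, and the exceptional divisor of the blow-up of $\ic$ has ample conormal bundle. By Grauert's criterion \cite[\S3, Satz 8]{Gra62}, this divisor can be contracted to a point. The contraction factors through the normal space $\vc$.
\end{proof}

To check the hypothesis, note that a vector bundle on $\pb^1$ is ample if it is generically generated by sections vanishing at $p_1$.

\subsection{Algebraization}

\begin{proposition}\label{algebraic}
Suppose that $W_0$ has level $j$. Let $\vc\supset W$ be a normal Gorenstein complex space of dimension $n\geq3$, such that $W$ is exceptional and $\vc\setminus W$ is smooth. Suppose that
\[
1\leq m\leq\mu(j+1)-2-K_\vc\cdot W.
\]
Then there are a normal projective variety $X\supset W$ and an ample line bundle $L$ with the following properties. The variety $X\setminus W$ is smooth, the formal completions of $X$ and $\vc$ along $W$ are isomorphic, and $|K_X+mL|$ does not separate tangent vectors at $o$.
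\end{proposition}

\begin{proof}
Take $\Lambda$ from Lemma \ref{residue}, with $K=\omega_\vc|_W$. It is given by a divisor supported on $W\setminus\{o\}$. Each point of this divisor is cut out on $W$ by a Cartier divisor in a small neighborhood of $W$. So, after shrinking $\vc$, the bundle $\Lambda$ extends to a line bundle $\lc$.

Let $\pi:\vc\to(S,s)$ be the contraction of $W$, with $S$ normal. Then $S\setminus\{s\}$ is smooth, and we may assume that $\lc$ is $\pi$-ample. Thus $\vc$ is the relative Proj of the finitely generated algebra $\bigoplus_{i\geq0}\pi_*\lc^i$. Since $W$ has codimension at least two, $\pi_*\lc^i$ is the $i$-th reflexive power of $\pi_*\lc$.

By Artin's theorem on isolated singularities \cite[Theorem 3.8]{Art69}, there is a pointed algebraic variety $(Y,s)$ with $\widehat{\oc}_{Y,s}\simeq\widehat{\oc}_{S,s}$. By Elkik's theorem \cite[Th\'eor\`eme 3]{Elk73}, a finite module over this ring which is locally free on the punctured spectrum comes from the henselization of $\oc_{Y,s}$. Hence, after replacing $Y$ by an \'etale neighborhood of $s$, there is a Weil divisor $G$ on $Y$ such that $\oc_Y(G)$ and $\pi_*\lc$ have isomorphic completions. Compactifying and resolving away from $s$, we may assume that $Y$ is normal and projective and that $Y\setminus\{s\}$ is smooth.

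Reflexive hulls commute with completion. By faithful flatness, $\bigoplus_{i\geq0}\oc_Y(iG)$ is therefore finitely generated. Let $g:X\to Y$ be its Proj. The map $g$ is an isomorphism over $Y\setminus\{s\}$. Along $g^{-1}(s)$, the completion of $(X,\oc_X(1))$ is that of $(\vc,\lc)$. In particular $X$ is normal and Gorenstein, and $\oc_X(1)$ is invertible and $g$-ample.

Set $L=\oc_X(1)\otimes g^*A$ with $A$ sufficiently ample. Then $L$ is ample and $L|_W\simeq\Lambda$. The canonical sheaf is the reflexive hull of $\bigwedge^n\Omega^1$, so its completion depends only on the formal neighborhood. Thus $(K_X+mL)|_W\simeq K\otimes\Lambda^m$, and Lemma \ref{residue} applies.
\end{proof}

The next statement removes unwanted singularities from a complete intersection containing $W$.

\begin{proposition}\label{perturb}
Suppose that $W_0$ has level $j$. Let $\yc\supset W$ be a complex manifold such that $\nu^*\ic_W/{\rm torsion}$ is ample. Let $\varphi$ be a section, vanishing on $W$, of a vector bundle $E$ of rank $d$ on $\yc$. Let $\Sigma\subset W$ be a set of points at each of which $\lct(\varphi_1\cdots\varphi_d)=1$, for the components $\varphi_i$ of $\varphi$ in some local frame.

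Let $c\in\{0,1,2\}$, and suppose that $n:=\dim\yc-d+c\geq3$ and
\[
1\leq m\leq\mu(j+1)-2-(K_\yc+\det E)\cdot W-c.
\]
Then there are a normal projective local complete intersection $X\supset W$ of dimension $n$, smooth outside $W$, and an ample line bundle $L$, such that $|K_X+mL|$ does not separate tangent vectors at $o$. At the points of $\Sigma$, the variety $X$ is log canonical if $c=0$, canonical if $c=1$, and terminal if $c=2$.

If $d=1$, then $X$ has hypersurface singularities. Their multiplicity is at most two wherever that of $\varphi$ is.
\end{proposition}

\begin{proof}
As above, after shrinking $\yc$ we can choose a line bundle $\lc$ on it of degree one on $W$. Let $\yc_c$ be the total space of $(\lc^{-1})^{\oplus c}$, with local fiber coordinates $\xi_1,\ldots,\xi_c$. Place $W$ in the zero section, and pull back $E$ and $\varphi$. This adds $\oc_{\pb^1}(1)^{\oplus c}$ to $\nu^*\ic_W/{\rm torsion}$, so $W$ is exceptional in $\yc_c$ by Lemma \ref{contract}.

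Let $N_0=N_0(\dim\yc_c)$ be as in (T3). Apply Cartan's Theorem A on the contracted space. After shrinking, finitely many sections of $E\otimes\ic_W^{N_0}$ generate $E$ outside $W$. By Sard's theorem there is a linear combination $h$ of them such that $\psi=\varphi+h$ is transversal to the zero section outside $W$.

Let $\vc=\{\psi=0\}$. Every component of $\vc$ has dimension at least $n$, and $\vc\setminus W$ is smooth of dimension $n$. So $\vc$ is a local complete intersection, and it is normal because $n\geq3$. The curve $W$ is exceptional in $\vc$, and by adjunction
\[
K_\vc\cdot W=(K_\yc+\det E)\cdot W+c.
\]
Proposition \ref{algebraic} now gives $X$ and $L$. The claim on multiplicities holds since $N_0\geq3$.

At a point of $\Sigma$ we have $\lct(\varphi_1\cdots\varphi_d\,\xi_1\cdots\xi_c)=1$. By (T3), also $\lct(\psi_1\cdots\psi_d\,\xi_1\cdots\xi_c)=1$. Near this point, a divisor $F$ over $\yc_c$ with center in $W$ therefore has log discrepancy at least
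\[
\sum_i\ord_F\psi_i+\sum_l\ord_F\xi_l\geq d\cdot\ord_F\ic_\vc+c.
\]
By (T4), $\mld(W;\vc)\geq c$ near the point. As $\vc\setminus W$ is smooth, this gives the stated type of singularity.
\end{proof}

\section{\sc On Varieties with Double Points}

We prove Theorem \ref{double}. Recall that $k=a_1\cdots a_r$. An induction on $r$ gives
\begin{equation}\label{sylvester}
\frac1k+\sum_{l=1}^r\frac1{a_l}=1.
\end{equation}

\subsection{The Local Model}
On $\cb^{3+r}$, with coordinates $x,y,z,w_1,\ldots,w_r$, set
\[
f_1=z,\qquad f_2=z-x^k+y^k,\qquad f_3=z-x^k,\qquad
\Phi=\sum_{l=1}^rw_l^{a_l}-f_1^kf_2^kf_3.
\]
Let $W_0\subset\{w=0\}$ be the reduced curve along which two of $f_1,f_2,f_3$ vanish. It has $\mu=k+2$ branches. The table lists them, with functions $t,u,v$ such that $(t,u,v,w)$ are coordinates along the punctured branch, and an integer $\epsilon$.
\[
\begin{array}{l|ccc|c}
\text{branch }(x,y,z)&t&u&v&\epsilon\\ \hline
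(t,\zeta t,0),\ \ \zeta^k=1&x&f_1&f_2&1\\
(0,t,0)&y&f_1&x&k\\
(t,0,t^k)&x&f_2&y&k
\end{array}
\]
The function $z$ vanishes on exactly $k+1$ branches, and a non-zero binary form of degree $k$ cannot do so. By Lemma \ref{level}, $W_0$ has level $k$.

Give $u,v,w_l$ the weights
\[
k+1,\qquad 1,\qquad N/a_l,\qquad\text{where }N=k(k+2),
\]
and give $t$ weight zero. By \eqref{sylvester}, these weights add up to $N$.

On the first $k$ branches, $f_1^kf_2^kf_3=u^kv^k(u-t^k)$. On the last two, $f_1^kf_2^kf_3=u^k(u-v^k+t^k)^k(u-v^k)$. Hence on every branch
\begin{equation}\label{leading}
\Phi=t^{k\epsilon}u^kv^k+\sum_lw_l^{a_l}+(\text{terms of weight}>N).
\end{equation}
The Jacobian of $(t,u,v)$ with respect to $(x,y,z)$ is $\pm ky^{k-1}$ for the first $k$ branches and $\pm1$ for the last two. So, at the points of every punctured branch,
\begin{equation}\label{jacobian}
dt\wedge du\wedge dv=(\text{non-zero constant})\cdot t^{k-\epsilon}\,dx\wedge dy\wedge dz.
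\end{equation}

\subsection{The Global Equation}
Fix $\sigma=(k+1)(N+2)$. Form a manifold $\yc\supset W$ as in \S\ref{gluing}, with inner chart $(\cb^{3+r},0)$ and outer coordinates
\[
U=t^{(k+1)\sigma}u,\qquad V=t^{\sigma+\epsilon}v,\qquad Z_l=t^{\sigma N/a_l}w_l.
\]
Let $E$ be the line bundle with a frame $e$ on the inner chart and a frame $e'=t^{-\sigma N}e$ on the outer chart.

The weights add up to $N$, so \eqref{jacobian} gives, on each branch and up to a non-zero constant,
\[
d\tau\wedge dU\wedge dV\wedge dZ\otimes e'=t^k\,dx\wedge dy\wedge dz\wedge dw\otimes e.
\]
Here $dZ$ and $dw$ denote the wedge products of all the $dZ_l$ and of all the $dw_l$. Since $d\tau$ has a double pole at infinity,
\begin{equation}\label{degree}
(K_\yc+E)\cdot W=k\mu-2.
\end{equation}
Note that this does not depend on $\sigma$.

Let $\chi_i(x,y)$ be the product of the $k+1$ linear forms vanishing on the branches other than the $i$-th. On the $i$-th branch it is a non-zero multiple of $t^{k+1}$. With $u,v$ taken for that branch, the functions $\chi_iu,\chi_iv,w_l$ lie in $\ic_W$. Since $\sigma>k+1$, the functions $U,V,Z_l$ define global sections of $\nu^*\ic_W/{\rm torsion}$ which vanish at every $p_i$. They generate this bundle generically, so it is ample. Shrink $\yc$ so that it contracts onto a Stein space.

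The transversal singularity of $\Phi$ is not the same on all branches, so $\Phi$ cannot be glued to a product equation on the outer chart. We glue its leading part and then correct the higher terms.

Let $\ak_q\subset\oc_\yc$ be the ideal of functions which have weight at least $q$ along $W\setminus\{o\}$. It is coherent, since near $o$ it is an intersection of primary ideals, one for each branch. We have $\ak_1=\ic_W$.

\begin{lem}\label{vanishing}
We have $H^1(\yc,\ak_{N+1}\otimes E)=0$.
\end{lem}

\begin{proof}
Let $q\geq N+1$ and $\mathcal G_q=(\ak_q/\ak_{q+1})\otimes E$. This is a torsion-free sheaf on $W$. Outside $o$ it has as a basis the monomials $U^aV^bZ^\gamma e'$ of weight $q$.

Fix the $i$-th branch, with its functions $t,u,v$, all of which are regular at $o$. For a convergent power series $\theta$, the section
\[
\theta(t)\,\chi_i^{q+1}u^av^bw^\gamma e
\]
lies in $\ak_q\otimes E$ near $o$. Its class in $\mathcal G_q$ is zero on the other branches. On the $i$-th branch it is a non-zero constant times
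\[
\theta(t)\,t^{(k+1)(q+1)-\sigma(q-N)-b\epsilon}\,U^aV^bZ^\gamma e'.
\]
Since $q+1\leq(N+2)(q-N)$, the exponent of $t$ is at most zero. Hence $\mathcal G_q$ contains the direct sum of the sheaves $\nu_*\oc_{\pb^1}\cdot U^aV^bZ^\gamma e'$, with quotient supported at $o$. It follows that $H^1(W,\mathcal G_q)=0$.

For $i\geq1$, filter $(\ak_{N+1}/\ic_W^i\ak_{N+1})\otimes E$ by the images of the $\ak_q\otimes E$. For large $q$ this image is supported at $o$. The graded pieces are quotients of the $\mathcal G_q$, and $H^1$ is right exact on a curve. So the filtered sheaf has no $H^1$. The theorem on formal functions, applied to the contraction of $W$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{double}]
Put $\Phi_0=U^kV^k+\sum_lZ_l^{a_l}$. By \eqref{leading}, the sections $\Phi e$ and $\Phi_0e'$ agree modulo $\ak_{N+1}$ on the overlap of the charts. By Lemma \ref{vanishing}, there is a section $\varphi\in H^0(\yc,E)$ congruent to both modulo $\ak_{N+1}$.

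Near a point of $W\setminus\{o\}$, regard $\varphi$ as a function by means of the frame $e'$. The functions
\[
\rho^{-N}\varphi\big(\tau,\rho^{k+1}U,\rho V,(\rho^{N/a_l}Z_l)_l\big)
\]
form a holomorphic family in $\rho$, equal to $\Phi_0$ at $\rho=0$. By (T2) and \eqref{sylvester}, $\lct\Phi_0=1$. By (T1), $\lct\varphi=1$ at this point.

The monomial $w_1^2$ has weight $N$. So its coefficient in an element of $\ak_{N+1}$, expanded in the variables $w_l$, vanishes on $W$. The same holds for $Z_1^2$ in the outer chart. Thus the term $w_1^2$ of $\Phi$, or $Z_1^2$ of $\Phi_0$, is never cancelled, and $\varphi$ has multiplicity at most two along $W$.

Apply Proposition \ref{perturb} with $d=1$, $j=k$ and $\Sigma=W\setminus\{o\}$. The dimension is $r+2+c$. By \eqref{degree}, the admissible range is
\[
1\leq m\leq\mu(k+1)-2-(k\mu-2)-c=k+2-c.\qedhere
\]
\end{proof}

\begin{rem}\label{free}
Let $c=0$ and $m\geq2$, and put $M=K_X+mL$. Then $M$ is globally generated, provided the bundle $A$ in the proof of Proposition \ref{algebraic} is positive enough.

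Indeed, binary forms of degree at least $k+1$ take arbitrary values on the $k+2$ branches. So do the forms of degree $k$ together with $z$. Hence $\oc_W$ contains the ideal $\mathfrak c=\nu_*\oc_{\pb^1}(-k\sum p_i)$. By \eqref{degree}, $\mathfrak c\otimes M=\nu_*\oc_{\pb^1}(m-2)$. This sheaf has no $H^1$ and is generated outside $o$. So $M|_W$ is globally generated.

We may choose the extension $\lc$ of $\Lambda$ on $\yc$, so that $M$ corresponds to the restriction of $M'=K_\yc+E+m\lc$. This bundle has non-negative degree on $W$, and $(k+1)(q+1)\leq\sigma q$ for all $q\geq1$. The proof of Lemma \ref{vanishing} therefore gives $H^1(\yc,\ak_1\otimes M')=0$. So $M$ is generated relative to the contraction of $W$, and the claim follows.
\end{rem}

\section{\sc On an Icosahedral Threefold}

Klein's invariants of the binary icosahedral group \cite{Kle84} are binary forms $f,H,T$ of degrees $12,20,30$ which satisfy
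\[
H^3+T^2=1728f^5.
\]
Their roots are simple and pairwise distinct. They generate the ring of invariants, so there is no non-zero invariant of degree $10$. Set
\[
g=z^3+3Hz+2T,\qquad \vc_0=\{w^3=g\}\subset\cb^4.
\]
The discriminant of $g$ with respect to $z$ is a non-zero constant multiple of $f^5$. Hence the set $W_0=\{w=g=\partial_zg=0\}$ consists of the twelve branches
\[
t\mapsto(tq_i,t^{10}z_i,0),\qquad f(q_i)=0,\qquad z_i=-T(q_i)/H(q_i).
\]
It contains the singular locus of $\vc_0$, so $\vc_0$ is normal.

\begin{lem}\label{ten}
The germ $W_0$ has level $10$.
\end{lem}

\begin{proof}
Suppose that a form $P$ of degree $10$ satisfies $P(q_i)=z_i$ for all $i$. This means that $f$ divides $HP+T$. Such a $P$ is unique, since $10<12$. It is therefore invariant, hence zero. But $f$ does not divide $T$. So no such $P$ exists, and Lemma \ref{level} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ico}]
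Fix a branch. Choose linear coordinates $(t,s)$ on $\cb^2$ with $q_i=(1,0)$. In this proof, a \emph{unit} means a nowhere vanishing holomorphic function of $(s/t,z/t^{10})$ near $(0,z_i)$. A unit is constant on the branch.

Let $z_0(t,s)$ be the square root of $-H$ which equals $t^{10}z_i$ on the branch. Writing $g(\pm z_0)$ for the value of $g$ at $z=\pm z_0$, we have
\[
g=(z-z_0)^2(z+2z_0)+g(z_0),\qquad g(z_0)g(-z_0)=4(H^3+T^2)=6912f^5.
\]
Here $z+2z_0$ is $t^{10}$ times a unit. Also $g(-z_0)$ equals $4T$ on the branch, so it is $t^{30}$ times a unit. We can therefore define
\[
\zeta=(z-z_0)\sqrt{z+2z_0}=t^5(z-z_0)\cdot\text{unit},\qquad
\eta=g(z_0)^{1/5}=t^5s\cdot\text{unit}.
\]
Then $(t,\eta,\zeta,w)$ are coordinates along the punctured branch, and
\begin{equation}\label{E8}
g=\zeta^2+\eta^5,\qquad
\partial_zg=t^5\zeta\cdot\text{unit},\qquad
dt\wedge d\eta\wedge d\zeta=t^{10}\,dt\wedge ds\wedge dz\cdot\text{unit}.
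\end{equation}

Put $\sigma_1=5$ and $\sigma_i=0$ for $i>1$. Glue $\vc_0$ as in \S\ref{gluing} to the outer chart whose transversal germ is the $E_8$ singularity $R^3=Z^2+Y^5$. On the $i$-th branch we use
\[
Y=t^{6\sigma_i}\eta,\qquad Z=t^{15\sigma_i}\zeta,\qquad R=t^{10\sigma_i}w.
\]
The result is a normal threefold $\vc\supset W$ with hypersurface singularities, smooth outside $W$.

By \eqref{E8}, the ideal $(\partial_zg,w)$ on the inner chart and the ideal $(Z,R)$ on the outer chart glue to an ideal $\ic$. Its zero set is $W$, and it is locally generated by a regular sequence. On the $i$-th branch, $Z$ is $t^{15\sigma_i-5}\partial_zg$ times a unit. Hence
\[
\nu^*\ic\simeq\oc_{\pb^1}(75-60)\oplus\oc_{\pb^1}(50).
\]
By Lemma \ref{contract}, $W$ is exceptional.

Finally, compare the Poincar\'e residues on the two charts. We have $6+15+10-30=1$. So \eqref{E8} gives, on the $i$-th branch and up to a non-zero constant,
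\[
\operatorname{Res}\frac{d\tau\wedge dY\wedge dZ\wedge dR}{R^3-Z^2-Y^5}
=t^{10+\sigma_i}\operatorname{Res}\frac{dt\wedge ds\wedge dz\wedge dw}{w^3-g}.
\]
Thus $K_\vc\cdot W=120+5-2=123$. By Lemma \ref{ten}, Proposition \ref{algebraic} applies for $1\leq m\leq12\cdot11-2-123=7$.
\end{proof}

\section{\sc On Complete Intersections with Mild Singularities}

\begin{proof}[Proof of Theorem \ref{lci}]
Let $d=n-c$, and let $W_0$ be the union of the $\mu=2d$ coordinate axes of $\cb^{2d}$. It has level $1$. On the inner chart $(\cb^{2d},0)$, set
\[
\varphi=(x_1x_2,\ x_3x_4,\ \ldots,\ x_{2d-1}x_{2d}).
\]
On the $i$-th axis take $t=x_i$. Let $y_1$ be the component of $\varphi$ which involves $x_i$. Let $(y_2,y_3),\ldots,(y_{2d-2},y_{2d-1})$ be the pairs of variables in the other components. Then $(t,y)$ are coordinates along the punctured axis. Form $\yc\supset W$ with outer coordinates $Y_a=t^2y_a$.

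On the outer chart set
\[
\varphi=(Y_1,\ Y_2Y_3,\ \ldots,\ Y_{2d-2}Y_{2d-1}).
\]
The two expressions for $\varphi$ differ by a permutation and by the factors $t^2,t^4,\ldots,t^4$. They therefore define a section of a vector bundle $E$ of rank $d$. In both charts the product of the components is a reduced normal crossing divisor, so we may take $\Sigma=W$.

The functions $ty_a$ lie in $\ic_W$ near $o$. So the $Y_a$ are sections of $\nu^*\ic_W/{\rm torsion}$ vanishing at the points $p_i$, and this bundle is ample.

On each branch $d\tau\wedge dY=\pm t^{4d-1}dx$, while the outer frame of $\det E$ is $\pm t^{-(4d-2)}$ times the inner one. Hence $(K_\yc+\det E)\cdot W=2d-2$. Proposition \ref{perturb} applies for
\[
1\leq m\leq4d-2-(2d-2)-c=2n-3c.\qedhere
\]
\end{proof}

\begin{rem}\label{smooth}
In each construction, a twist by a weighted scaling of the transversal germ raises $K_\vc\cdot W$ by the log discrepancy of those weights. This number is $0$ for the equations used in Theorems \ref{double} and \ref{lci}, and $1$ for the $E_8$ singularity in Theorem \ref{ico}. That is why we could make $W$ contractible and still stay within the range of Lemma \ref{residue}. For a smooth transversal germ the number is the full sum of the weights, and the construction has given us no counterexample. Conjecture \ref{Fujita} for smooth varieties is left open.
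\end{rem}

\end{document}
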